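\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\sequence}[2]{\left\langle #1\,\middle|\,#2\right\rangle}

\begin{document}

\title{Sets of finite dp-rank in $\omega$-categorical NIP groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

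\begin{abstract}
Let $G$ be an $\omega$-categorical NIP group, with no assumption on its rank. We show that every connected definable subgroup of finite dp-rank is central in $G^{0}$, and that $G^{0}/Z(G^{0})$ has no infinite definable subset of finite dp-rank. This comes from a localization theorem: any infinite definable subset of $G^{0}/Z(G^{0})$ has a group internal to it which is not abelian-by-finite.
\end{abstract}

\maketitle

\section{Introduction}

An $\omega$-categorical group whose theory is tame is expected to be close to abelian. The tameness condition studied here is NIP. A theory is \emph{NIP} if for each formula $\varphi(x,y)$ there is a bound on the number of times the truth value of $\varphi(a,b_{i})$ can change along an indiscernible sequence $\sequence{b_{i}}{i<\omega}$. The \emph{dp-rank} measures the complexity of a definable set in such a theory. An $A$-definable set $P$ has dp-rank at least $n$ if there are $a\in P$ and $n$ sequences, mutually indiscernible over $A$, none of which is indiscernible over $Aa$. Sets of dp-rank $1$ are called \emph{dp-minimal}. Our reference for these notions is \cite{Sim15}.

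Kaplan, Levi and Simon \cite{KLS} proved that dp-minimal $\omega$-categorical groups are nilpotent-by-finite, with the general NIP case as their goal. They also asked whether a pure $\omega$-categorical NIP group can be unstable; such a group could not be abelian-by-finite. Dobrowolski and Wagner \cite{DW20} later showed that $\omega$-categorical groups of finite dp-rank are abelian-by-finite. Both results need a bound on the rank of the whole group. The theorem below applies to all $\omega$-categorical NIP groups. In it, $G^{0}$ is the smallest definable subgroup of finite index, and $G$ is called \emph{connected} if $G=G^{0}$.

\begin{thm}\label{thm:intro}
Let $G$ be a group definable in an $\omega$-categorical NIP theory.
\begin{enumerate}
\item Every connected definable subgroup of $G$ of finite dp-rank is central in $G^{0}$.
\item Every infinite definable subset of $G^{0}/Z(G^{0})$ has infinite dp-rank.
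\end{enumerate}
\end{thm}

Thus a group which is not abelian-by-finite must have infinite rank in every infinite definable part of its central quotient. We do not settle whether such a group exists.

Section \ref{sec:bilinear} contains the core of the argument, a theorem on bilinear maps which mentions no rank. In Section \ref{sec:groups} we deduce the localization theorem for groups, and from it Theorem \ref{thm:intro} and its analogue for rings.

Throughout, $T$ is a countable $\omega$-categorical NIP theory with monster model $\C$. We work in $\C^{\eq}$, and ``definable'' allows parameters.

\section{Bilinear maps}\label{sec:bilinear}

\subsection{Introduction}

Stable $\omega$-categorical groups are nilpotent-by-finite by \cite{BCM79,Fel78}, and Macpherson \cite{Mac88} extended this to theories without the strict order property. Krupi\'nski \cite{Kru12} conjectured the same for NIP. He proved it for rings, and for groups with finitely satisfiable generics. See \cite{DDT26} for recent work on NIP nilrings and Lie algebras, and \cite{Wag24} for dp-minimal groups without $\omega$-categoricity.

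Passing from ``nilpotent'' to ``abelian'' amounts to showing that a definable bilinear map $V\times W\to U$ is trivial up to finite errors. This was done for $\omega$-stable theories by Baur, Cherlin and Macintyre \cite{BCM79}, for supersimple ones by Evans and Wagner \cite{EW00}, for groups $V,W,U$ of finite burden by Dobrowolski and Wagner \cite{DW20}, and in finite-dimensional theories by Invitti \cite{Inv25}. From this line of work, which starts with \cite{BCM79}, we borrow the idea of passing to a minimal section and using that its ring of endomorphisms is finite. We have no rank on $W$ which would make a minimal section stay minimal when parameters are added. Instead we exploit the fact that in an $\omega$-categorical theory, being algebraic over $z$ \emph{together with the whole set} $V$ is expressed by a single formula, to which NIP applies.

\subsection{Consequences of $\omega$-categoricity}

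Let $F$ be a finite set. By the Ryll-Nardzewski theorem, each sort has only finitely many $F$-definable subsets, and every $\Aut(\C/F)$-invariant subset of a sort is $F$-definable. In particular, the subgroup generated by an $F$-definable subset of an $F$-definable group is $F$-definable, and definable groups are locally finite. Naming $F$ preserves both $\omega$-categoricity and NIP.

We identify a definable set with its set of realizations in $\C^{\eq}$. The algebraic closure of a possibly large set is the union of the algebraic closures of its finite subsets.

\begin{defn}
Let $P$ be a definable set. A definable set $D$ is \emph{$P$-internal} if $D\subseteq\acl(F\cup P)$ for some finite $F$.
\end{defn}

This is often called almost internality. The class of $P$-internal sets is closed under definable subsets, definable images, finite unions and finite products. A $P$-internal subset of a definable group generates a $P$-internal subgroup. If $D$ is $P$-internal, then so is every $D$-internal set.

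\subsection{Consequences of NIP}

\begin{fact}[\cite{BS76}]\label{fact:BS}
For each uniformly definable family of subgroups of a definable group there is $n$ such that the intersection of finitely many members always equals the intersection of at most $n$ of them.
\end{fact}

Hence every definable subgroup of finite index in an $F$-definable group $G$ contains an $F$-definable one. There are finitely many of the latter, so $G$ has a smallest definable subgroup of finite index $G^{0}$, which is $F$-definable. If $G$ varies in a uniformly definable family, then the groups $G^{0}$ are uniformly definable and of bounded index, because the parameters realize finitely many types.

Quotients and finite products of connected groups are connected, as is any definable group generated by connected subgroups. A proper definable subgroup of a connected group has infinite index. So, by Neumann's lemma \cite{Neu54}, a connected group is not a finite union of proper definable subgroups.

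\begin{fact}[{\cite[Section 5]{HP11}, see also \cite[Section 3]{CS18}}]\label{fact:invariant}
A definably amenable group $G$ in an NIP theory, for instance an abelian one, has a global type which is invariant under translation by $G^{00}$.
\end{fact}

Here $G^{00}$ is the smallest type-definable subgroup of bounded index. In our setting it is definable, so it equals $G^{0}$. Therefore a connected abelian group has a global type invariant under all translations.

\subsection{The theorem on bilinear maps}

Let $V,W,U$ be definable abelian groups, with a definable bilinear (that is, bi-additive) map $V\times W\to U$, written $(v,w)\mapsto vw$. For $S\subseteq V$ let $S^{\perp}=\set{w\in W}{Sw=0}$, and for $S\subseteq W$ let $S^{\perp}=\set{v\in V}{vS=0}$.

\begin{thm}\label{thm:bilinear}
Suppose that $V$ and $W$ are connected and that the map is not zero. Then there is a connected definable subgroup $V'\leq V$ such that $W/V'^{\perp}$ has an infinite $V$-internal subgroup.
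\end{thm}

The form in which we will use it is the following.

\begin{cor}\label{cor:bilinear}
If there is a nonzero definable bilinear map $V\times W\to U$ with $V$ and $W$ connected, then there is a connected non-abelian $V$-internal group.
\end{cor}

\begin{proof}
Take $V'$ as in the theorem, and a nonzero connected $V$-internal subgroup $X\leq W/V'^{\perp}$. The induced map $V'\times X\to U$ is not zero. The subgroup $U'$ generated by its image is $V$-internal. It is also connected, being generated by the groups $vX$ for $v\in V'$. On $V'\times X\times U'$ define
\[
(v,x,u)(v',x',u')=(v+v',\,x+x',\,u+u'+vx').
\]
This group is $V$-internal and non-abelian, and it is generated by the connected subgroups $V'$, $X$ and $U'$.
\end{proof}

For the rest of the section $V$ and $W$ are connected and the map is not zero. We name parameters so that everything is $\emptyset$-definable. For a tuple $a=(a_{1},\ldots,a_{d})\in V^{d}$ and $w\in W$, we write $aw=(a_{1}w,\ldots,a_{d}w)\in U^{d}$ and $a^{\perp}=\set{w\in W}{aw=0}$.

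\begin{lem}\label{lem:tuples}
There is $d\geq1$ such that for every finite $S\subseteq V$ there is an infinite set $E\subseteq V^{d}$ with $(a-a')^{\perp}\subseteq S^{\perp}$ for all distinct $a,a'\in E$.
\end{lem}

\begin{proof}
By NIP we can choose $d$ so that the sets $w^{\perp}$, $w\in W$, shatter no $d$ elements of $V$. Let $q$ be a translation-invariant global type on $V^{d}$. For $s\in V$ put
\[
B_{s}=\set{a\in V^{d}}{\exists w\in W\,(aw=0\wedge sw\neq0)}.
\]
Suppose that $B_{s}\in q$. By invariance there is $a\in V^{d}$ such that $(a_{i}+\varepsilon_{i}s)_{i\leq d}\in B_{s}$ for every $\varepsilon\in\{0,1\}^{d}$. Let $w_{\varepsilon}$ be a witness. Then $a_{i}w_{\varepsilon}=-\varepsilon_{i}sw_{\varepsilon}$, which is zero exactly when $\varepsilon_{i}=0$. This contradicts the choice of $d$.

So no translate of any $B_{s}$ is in $q$, and finitely many such translates cannot cover $V^{d}$. Choose inductively $a^{n}\in V^{d}$ outside $a^{k}+B_{s}$ for all $k<n$ and $s\in S$. We may assume that $SW\neq0$, so that the $a^{n}$ are distinct. As $B_{s}=-B_{s}$, the set $E=\set{a^{n}}{n<\omega}$ works.
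\end{proof}

Fix this $d$. For $a\in V^{d}$ let
\[
C_{a}=(a^{\perp})^{\perp}\leq V,\qquad K_{a}=(C_{a}^{0})^{\perp}\leq W.
\]
Let $\K$ be the family of those $K_{a}$ which are different from $W$. It is uniformly definable, with parameters in $V$.

\begin{lem}\label{lem:family}
\begin{enumerate}
\item If $K\in\K$, then $W/K$ is infinite and $K\supseteq S^{\perp}$ for some finite $S\subseteq V$.
\item For every finite $S\subseteq V$ there is $K\in\K$ with $SK=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $W$ is connected and $K_{a}\supseteq a^{\perp}$.

(2) By Lemma \ref{lem:tuples}, for each finite $S\subseteq V$ there is $c\in V^{d}$ with $c^{\perp}\subseteq S^{\perp}$, so $S\subseteq C_{c}$. If $C_{c}$ contains the entries of $a$, then $c^{\perp}\subseteq a^{\perp}$ and hence $C_{a}\subseteq C_{c}$. So the groups $C_{a}$ form a directed family with union $V$. The groups $C_{a}^{0}$ form a directed family too. Their union is a $\emptyset$-definable subgroup, and it has finite index because the indices $[C_{a}:C_{a}^{0}]$ are bounded. It is therefore $V$. Now enlarge $S$ so that $SW\neq0$, choose $a$ with $S\subseteq C_{a}^{0}$, and take $K=K_{a}$.
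\end{proof}

\subsection{Proof of Theorem \ref{thm:bilinear}}

Assume that the conclusion fails. For $K=K_{a}\in\K$ and $z$ an element of $W$ or of $U^{d}$, put
\[
A_{K}(z)=\acl(V\cup\{z\})\cap(W/K).
\]
This is a subgroup of $W/K$. It is invariant over $(a,z)$, so it is definable, and it is $V$-internal. By our assumption it is finite. Since $(a,z)$ realizes one of finitely many types, there is a number $N$ such that
\begin{equation}\label{eq:bound}
|A_{K}(z)|\leq N\quad\text{for all such }K\text{ and }z.
\end{equation}
Put $l=N+1$ and $m=N^{l^{2}}+1$.

\begin{lem}\label{lem:sequence}
There is an indiscernible sequence $\sequence{e_{i}}{i<\omega}$ of finite tuples from $V$, where $e_{i}$ lists a parameter for some $K_{i}\in\K$ and the members of a set $E_{i}\subseteq V^{d}$ of size $m$, such that for all $i<j$:
\begin{enumerate}
\item $aK_{i}=0$ for all $a\in E_{i}$;
\item $(a-a')^{\perp}\subseteq K_{j}$ for all distinct $a,a'\in E_{i}$;
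\item $K_{i}\subseteq K_{j}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Ramsey's theorem and compactness we only need arbitrarily long finite sequences satisfying (1)--(3). We build them from right to left, starting from any member of $\K$. Given $K_{i+1}$, Lemmas \ref{lem:family}(1) and \ref{lem:tuples} provide $E_{i}$ satisfying (2) for $j=i+1$. Then Lemma \ref{lem:family}(2) provides $K_{i}$ satisfying (1). For distinct $a,a'\in E_{i}$ we get $K_{i}\subseteq(a-a')^{\perp}\subseteq K_{i+1}$, which gives (3) and the rest of (2).
\end{proof}

Let $F_{i}$ be the set of entries of $e_{0},\ldots,e_{i}$, a finite subset of $V$. Call an $F_{i}$-definable subgroup of $W$ \emph{small} if its image in $W/K_{j}$ is finite for some $j>i$, and \emph{large} otherwise. By indiscernibility, ``some $j>i$'' can be replaced with ``all $j>i$'', so the notion does not depend on $i$. The group $W$ is large.

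The next lemma says that the class of an element modulo $K_{i+1}$ can be stored in a single element of $K_{i+1}/K_{i}$.

\begin{mainlemma}\label{lem:main}
Every large $F_{i}$-definable subgroup of $W$ contains a large $F_{i}$-definable subgroup $X$ with the following property: for every $x\in X$ there is $w\in X\cap K_{i+1}$ such that
\[
x+K_{i+1}\in\acl(V\cup\{w+K_{i}\}).
\]
\end{mainlemma}

\begin{proof}
Write $F=F_{i}$, $E=E_{i}$ and $K=K_{i+1}$. Let $X$ be minimal among the large $F$-definable subgroups of the given group. It is connected, since $X^{0}$ is large as well. Let $Y$ be the sum of the finitely many proper $F$-definable subgroups of $X$. They are all small, so $Y$ is small and $Y\neq X$. Thus $\bar{X}=X/Y$ is a nonzero connected group whose only $F$-definable subgroups are $0$ and $\bar{X}$. As $Y$ has finite image in $W/K$, we have $Y^{0}\subseteq K$ and
\begin{equation}\label{eq:modY}
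x+K\in\acl(V\cup\{x+Y\})\quad\text{for all }x\in X.
\end{equation}

\begin{claim}\label{cl:count}
$\bar{X}^{l}$ has at most $N^{l^{2}}$ subgroups definable over $F$.
\end{claim}

\begin{proof}
Let $D$ be the ring of $F$-definable endomorphisms of $\bar{X}$. It is finite, and its nonzero elements are surjective. The natural map $\pi:\bar{X}\to W/(K+Y)$ is not zero, because $X$ is large and $Y$ is small. So $\ker(\pi\circ f)$ is a proper subgroup of $\bar{X}$ for each nonzero $f\in D$. Choose $x\in X$ with $x+Y$ outside all these kernels. For $f\in D$ let $y_{f}\in X$ represent $f(x+Y)$. The classes $y_{f}+K$ are pairwise distinct, and by \eqref{eq:modY} they belong to $A_{K}(x)$. Hence $|D|\leq N$.

Let $H\leq\bar{X}^{l}$ be $F$-definable. Choose $I\subseteq\{1,\ldots,l\}$ maximal such that $H\cap\bar{X}^{I}=0$. Then $H+\bar{X}^{I}$ meets each coordinate subgroup nontrivially, so contains it. Therefore $\bar{X}^{l}=H\oplus\bar{X}^{I}$. The projection onto $H$ is $F$-definable, so it is given by an $l\times l$ matrix over $D$, and this matrix determines $H$.
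\end{proof}

For $\bar{a}=(a_{1},\ldots,a_{l})\in E^{l}$, let $R(\bar{a})$ be the image in $\bar{X}^{l}$ of the group
\[
\set{(x_{1},\ldots,x_{l})\in X^{l}}{a_{1}x_{1}+\cdots+a_{l}x_{l}=0}.
\]
It is $F$-definable.

\begin{claim}\label{cl:relation}
$R(\bar{a})\neq0$ for all $\bar{a}\in E^{l}$.
\end{claim}

\begin{proof}
Choose $x_{1},\ldots,x_{l}\in X$ pairwise distinct modulo $K$, and let $u=\sum_{r}a_{r}x_{r}\in U^{d}$. If $R(\bar{a})=0$, then each $x_{r}+Y$ is definable over $F\cup\{u\}$. By \eqref{eq:modY} all the classes $x_{r}+K$ lie in $A_{K}(u)$, contradicting \eqref{eq:bound}.
\end{proof}

\begin{claim}\label{cl:absorb}
There is a difference $c$ of two distinct members of $E$ such that $0\neq cX\subseteq\sum_{b\in E}bY^{0}$.
\end{claim}

\begin{proof}
By Claim \ref{cl:count} and the choice of $m$, more than $m^{l-1}$ of the tuples $\bar{a}\in E^{l}$ give the same group $R=R(\bar{a})$. By Claim \ref{cl:relation}, $R$ has nonzero projection to some coordinate $t$, and this projection must be all of $\bar{X}$. Two of these tuples, say $\bar{a}$ and $\bar{a}'$, differ only in the coordinate $t$. Let $c=a_{t}-a'_{t}$. Since $c^{\perp}\subseteq K$ and $X\not\subseteq K$, we have $cX\neq0$.

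Let $x\in X$. There are $(x_{r})_{r\leq l}$ and $(x'_{r})_{r\leq l}$ in $X^{l}$, congruent modulo $Y^{l}$, such that $x_{t}\equiv x\pmod Y$ and
\[
\sum_{r}a_{r}x_{r}=0=\sum_{r}a'_{r}x'_{r}.
\]
Modulo $\sum_{b\in E}bY$ we get
\[
cx\equiv cx_{t}=\sum_{r}a_{r}x_{r}-\sum_{r}a'_{r}x_{r}\equiv0.
\]
So $cX\subseteq\sum_{b\in E}bY$. The claim follows, because $cX$ is connected and $\sum_{b\in E}bY^{0}$ has finite index in $\sum_{b\in E}bY$.
\end{proof}

Enumerate $E=\{b_{1},\ldots,b_{m}\}$ and let $U_{s}=b_{1}Y^{0}+\cdots+b_{s}Y^{0}$, with $U_{0}=0$. By Claim \ref{cl:absorb} there is a least $s$ with $cX\subseteq U_{s}$, and $s\geq1$. The group $\set{y\in X}{cy\in U_{s-1}}$ is a proper $F$-definable subgroup of $X$, so it is contained in $Y$.

Given $x\in X$, choose $w\in Y^{0}\subseteq X\cap K$ with $cx-b_{s}w\in U_{s-1}$. Any $x'\in X$ with $cx'-b_{s}w\in U_{s-1}$ is congruent to $x$ modulo $Y$. So $x+Y$ is definable over $F\cup\{b_{s}w\}$. Since $b_{s}K_{i}=0$, the element $b_{s}w$ is definable over $F\cup\{w+K_{i}\}$. We conclude by \eqref{eq:modY}.
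\end{proof}

The element $w$ lies in $X$ again, so it can in turn be stored further down the chain. Repeating this will give one element which distinguishes too many places in the sequence $\sequence{e_{i}}{i<\omega}$.

\begin{proof}[Proof of Theorem \ref{thm:bilinear}]
By $\omega$-categoricity there is a single formula $\psi$ such that, for all $w\in W$ and $h<h'<h''$, $\psi(w;e_{h},e_{h'},e_{h''})$ holds if and only if
\[
\text{there is }y\in K_{h''}\setminus K_{h'}\text{ with }y+K_{h}\in A_{K_{h}}(w).
\]
Indeed, this condition is invariant under automorphisms.

Fix $n\geq2$ and put $i_{j}=j(N+5)$ for $1\leq j\leq n$. Starting from $W$, apply Main Lemma \ref{lem:main} at $i_{1},\ldots,i_{n}$ in this order. We get large groups $X_{1}\supseteq\cdots\supseteq X_{n}$, where $X_{j}$ satisfies the conclusion of the lemma for $i=i_{j}$. The image of $X_{n}$ in $W/K_{i_{n}+1}$ is infinite, so by \eqref{eq:bound} there is $w_{n+1}\in X_{n}$ with
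\[
w_{n+1}+K_{i_{n}+1}\notin\acl(V).
\]
For $j=n,n-1,\ldots,1$ we have $w_{j+1}\in X_{j}$, and so we can choose $w_{j}\in X_{j}\cap K_{i_{j}+1}$ with
\begin{equation}\label{eq:store}
w_{j+1}+K_{i_{j}+1}\in\acl(V\cup\{w_{j}+K_{i_{j}}\}).
\end{equation}
For $h\leq h'$, the class $y+K_{h'}$ is definable over $V\cup\{y+K_{h}\}$. Hence \eqref{eq:store} has two consequences.
\begin{enumerate}
\item[(a)] By downward induction, $w_{j}+K_{i_{j}}\notin\acl(V)$ for $1\leq j\leq n$. In particular $w_{j}\in K_{i_{j}+1}\setminus K_{i_{j}}$.
\item[(b)] By upward induction, $w_{j}+K_{h}\in\acl(V\cup\{w_{1}\})$ for $2\leq j\leq n$ and $h>i_{j-1}$.
\end{enumerate}
So $y=w_{j}$ witnesses that $\psi(w_{1};e_{i_{j}-1},e_{i_{j}},e_{i_{j}+1})$ holds, for $2\leq j\leq n$.

Now let $2\leq j<n$ and $h=i_{j}+2$. The groups
\[
A_{K_{h}}(w_{1})\cap(K_{h'}/K_{h}),\qquad h<h'\leq h+N+1,
\]
form a chain of $N+1$ subgroups of a group of order at most $N$. Two consecutive ones are equal, so $\psi(w_{1};e_{h},e_{h'},e_{h'+1})$ fails for some $h'$ with $h<h'\leq h+N$. Note that $i_{j}+1<h$ and $h'+1\leq i_{j}+N+3<i_{j+1}-1$.

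We have found $2n-3$ increasing triples of indices, each lying entirely before the next, on which $\psi(w_{1};-)$ is alternately true and false. The corresponding triples of $e_{i}$'s begin an indiscernible sequence. As $n$ is arbitrary and $\psi$ is fixed, this contradicts NIP.
\end{proof}

\section{Groups and rings}\label{sec:groups}

\subsection{Two facts about groups}

Since $\omega$-categorical NIP groups are not assumed to be nilpotent-by-finite, some work is needed to reach a bilinear map. We use the same two group-theoretic inputs as \cite{KLS}.

\begin{fact}[\cite{HK64}]\label{fact:HK}
Every infinite locally finite group has an infinite abelian subgroup.
\end{fact}

\begin{fact}[{\cite[Theorem 1.2]{AM97}}]\label{fact:AM}
A countable solvable $\omega$-categorical group which is not nilpotent-by-finite interprets the atomless Boolean algebra.
\end{fact}

\begin{cor}\label{cor:facts}
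\begin{enumerate}
\item Every infinite definable group has a nontrivial connected definable abelian subgroup.
\item Every connected solvable definable group is nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Fact \ref{fact:HK} there are arbitrarily large finite abelian subgroups $A$. Each is contained in the abelian group $Z(C(A))$. By Fact \ref{fact:BS} these groups are uniformly definable, so the finite ones among them have bounded order. Take the connected component of an infinite one.

(2) Work in a countable model. The atomless Boolean algebra has the independence property, so the group is nilpotent-by-finite by Fact \ref{fact:AM}. By Fitting's theorem it has a largest nilpotent normal subgroup, of finite index. This subgroup is invariant under automorphisms, hence definable, hence the whole group.
\end{proof}

\subsection{The localization theorem}

\begin{thm}\label{thm:local}
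Let $P$ be a definable set such that every connected $P$-internal group is abelian. Let $G$ be any connected definable group.
\begin{enumerate}
\item Every connected $P$-internal subgroup of $G$ is central.
\item $G/Z(G)$ has no infinite $P$-internal subset.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor:bilinear} and the assumption on $P$:
\begin{enumerate}
\item[$(\star)$] if $V$ is connected and $P$-internal and $W$ is connected, then every definable bilinear map $V\times W\to U$ is zero.
\end{enumerate}

(1) Let $A\leq G$ be connected and $P$-internal, so that $A$ is abelian.

\emph{Case 1: $G$ is nilpotent.} Let $Z_{i}$ denote the terms of the upper central series, and let $i$ be least with $A\leq Z_{i}$. If $i\geq2$, commutation induces a definable bilinear map
\[
A\times G/[G,G]\to Z_{i-1}/Z_{i-2}.
\]
It is zero by $(\star)$, so $A\leq Z_{i-1}$, a contradiction. Hence $A$ is central.

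\emph{Case 2: $G$ is arbitrary.} Any two conjugates of $A$ generate a connected $P$-internal group, so they commute. Thus the normal closure $H$ of $A$ in $G$ is a connected definable abelian group. Suppose that $G/C_{G}(H)$ is not trivial. It is connected, so infinite, and by Corollary \ref{cor:facts}(1) it has a nontrivial connected definable abelian subgroup $B$. The semidirect product $H\rtimes B$ is definable, connected and solvable, so it is nilpotent by Corollary \ref{cor:facts}(2). By Case 1, each $A^{g}$ with $g\in G$ is central in $H\rtimes B$. These groups generate $H$, so $B$ acts trivially on $H$. But $B$ acts faithfully. This contradiction shows that $H$ is central in $G$.

(2) Such a subset would generate an infinite $P$-internal subgroup of $G/Z(G)$. Let $A$ be its connected component. By (1) applied to $G/Z(G)$, the group $A$ is central in $G/Z(G)$. So commutation induces a definable bilinear map $A\times G/[G,G]\to Z(G)$. It is zero by $(\star)$, which means that the preimage of $A$ is central in $G$. Then $A$ is trivial, a contradiction.
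\end{proof}

\begin{rem}\label{rem:connected}
Suppose that a connected group $H$ has a subgroup $H_{1}$ of finite index with $[H_{1},H_{1}]$ finite. Then $H$ is abelian. Indeed, each element of $H_{1}$ has centralizer of finite index in $H$, so it is central. Thus $Z(H)$ has finite index and equals $H$.
\end{rem}

Taking $P$ inside the central quotient, we obtain the statement in the abstract.

\begin{cor}\label{cor:local}
Let $G$ be a definable group and $P$ an infinite definable subset of $G^{0}/Z(G^{0})$. Then there is a $P$-internal group which is not abelian-by-finite.
\end{cor}

\begin{proof}
The set $P$ is $P$-internal, so by Theorem \ref{thm:local}(2) some connected $P$-internal group is not abelian. Apply Remark \ref{rem:connected}.
\end{proof}

\subsection{Finite dp-rank}

The hypothesis of Theorem \ref{thm:local} is supplied by the theorem of Dobrowolski and Wagner.

\begin{fact}[\cite{DW20}]\label{fact:DW}
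An $\omega$-categorical group of finite burden has a subgroup of finite index whose derived subgroup is finite.
\end{fact}

\begin{lem}\label{lem:rank}
If $P$ has finite dp-rank, then every connected $P$-internal group is abelian.
\end{lem}

\begin{proof}
Let $H$ be such a group. Choose a finite set $F$ over which $H$ and $P$ are defined and with $H\subseteq\acl(F\cup P)$. There are finitely many types over $F$ in $H$, so for some $k$ every element of $H$ is algebraic over $F$ and $k$ elements of $P$. Dp-rank is subadditive \cite{KOU13} and does not increase under algebraic closure. So $H$ has finite dp-rank, and therefore finite burden. Now use Fact \ref{fact:DW} and Remark \ref{rem:connected}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
A connected definable subgroup of $G$ is contained in $G^{0}$. Apply Lemma \ref{lem:rank} and Theorem \ref{thm:local} to $G^{0}$, taking for $P$ the subgroup in (1), or a supposed infinite subset of finite dp-rank in (2).
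\end{proof}

\begin{cor}
A definable action by automorphisms of a connected group of finite dp-rank on any connected definable group is trivial.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:intro}(1) to the semidirect product.
\end{proof}

Rings are handled in the same way, and associativity plays no role. For a definable ring $R$, let $R^{0}$ be the connected component of its additive group, and let $\operatorname{Ann}(R^{0})=\set{r\in R^{0}}{rR^{0}=R^{0}r=0}$.

\begin{cor}\label{cor:rings}
If $R$ is a definable ring, then every infinite definable subset of $R^{0}/\operatorname{Ann}(R^{0})$ has infinite dp-rank.
\end{cor}

\begin{proof}
Let $P$ be a definable subset of finite dp-rank, and $A$ the connected component of the additive group it generates. Left and right multiplication induce two bilinear maps $A\times R^{0}\to R$. Both are zero by Corollary \ref{cor:bilinear} and Lemma \ref{lem:rank}. So $A=0$ and $P$ is finite.
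\end{proof}

\begin{cor}
Suppose that every infinite definable set in $\C^{\eq}$ has an infinite definable subset of finite dp-rank. Then every definable group is abelian-by-finite, and every definable ring has an additive subgroup of finite index on which multiplication vanishes.
\end{cor}

\begin{proof}
By Theorem \ref{thm:intro}(2) and Corollary \ref{cor:rings}, the connected groups $G^{0}/Z(G^{0})$ and $R^{0}/\operatorname{Ann}(R^{0})$ are finite, hence trivial.
\end{proof}

\subsection{Closing remarks}

\begin{rem}
Dp-rank enters only through Lemma \ref{lem:rank}. Consider any class of definable sets closed under internality whose groups are abelian-by-finite. Theorem \ref{thm:local} gives both parts of Theorem \ref{thm:intro} with that class in place of the sets of finite dp-rank.
\end{rem}

\begin{rem}
A pure abelian-by-finite group is stable (see \cite{KLS}). So if $G$ is an unstable pure $\omega$-categorical NIP group, as sought in \cite{KLS}, then $G^{0}/Z(G^{0})$ is infinite and all of its infinite definable subsets have infinite dp-rank.
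\end{rem}

The general question is not answered by our results.

\begin{problem}
Is every $\omega$-categorical NIP group abelian-by-finite?
\end{problem}

For bilinear maps, Theorem \ref{thm:bilinear} reduces the corresponding question to the case in which $W$ is $V$-internal. In that case the groups $A_{K}(z)$ are infinite and the argument of Section \ref{sec:bilinear} does not apply.

\end{document}
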